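\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cV{\mathcal V}
\def\cE{\mathcal E}
\def\fK{\mathfrak K}
\def\ran{\operatorname{ran}}
\def\adj{\operatorname{adj}}

\title{Smaller Arveson Dilations in Complex Free Spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex free spectrahedron consists of the $g$-tuples of self-adjoint matrices, of all sizes, which solve a linear matrix inequality. Evert and Helton proved that if such a set is compact and closed under complex conjugation, then each of its elements of size $n$ is a matrix convex combination of absolute extreme points whose sizes sum to at most $2n(g+1)$.

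This article lowers that bound to $(g+1)(3n-1)/2$. No bound below $n(g+1)$ is possible. We obtain $n(g+1)$, with no assumption about conjugation, for almost every pencil of size greater than $g$, for every free spectrahedron with a polyhedral vertex, and for every free spectrahedron in two variables whose first level is not an ellipse.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the cost of expressing an element of a free spectrahedron in terms of absolute extreme points, also called free extreme points. These are the finite dimensional instances of Arveson's boundary representations.

Evert and Helton \cite[Theorem 1.3]{EH19} showed that absolute extreme points span every compact free spectrahedron in $g$ variables which is closed under complex conjugation. For an element of size $n$, their bound on the sum of the sizes is $n(g+1)$ if the element is real and $2n(g+1)$ in general. Evert \cite{E23} later obtained the same bounds for compact operator coefficients. They are also the bounds recorded in the survey \cite[Theorem 5.3]{EPS24}, and to our knowledge they have not been improved. Passer \cite[Section 2]{P22} showed that for each $g\ge3$ spanning can fail if the conjugation hypothesis is dropped.

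We improve the theorem of Evert and Helton in two directions, see Theorems \ref{thm:conj}, \ref{thm:opt} and \ref{thm:generic}:

{\it The bound $2n(g+1)$ can always be replaced by $(g+1)(3n-1)/2$. For almost every pencil of size $d>g$, and for several explicit classes of pencils, it can be replaced by $n(g+1)$ and closure under conjugation is unnecessary.}

The value $n(g+1)$ is the best one could hope for. We do not settle whether it holds for every compact free spectrahedron closed under conjugation; see Section \ref{sec:open}.

\subsection{Notation and definitions}

Fix a tuple $A=(A_1,\dots,A_g)$ of self-adjoint $d\times d$ complex matrices. For a $g$-tuple $X$ of matrices of a common size put
\[
\Lambda_A(X)=\sum_{j=1}^g X_j\otimes A_j,\qquad L_A(X)=I+\Lambda_A(X),
\]
the latter for square $X$. The {\bf free spectrahedron} $\cD_A$ is the union over $n$ of the sets $\cD_A(n)$ of tuples of self-adjoint $n\times n$ complex matrices with $L_A(X)\succeq0$. It is {\bf compact} if $\cD_A(1)$ is bounded. It is {\bf closed under conjugation} if $X\in\cD_A$ implies $\overline X\in\cD_A$. By \cite[Lemma 3.3]{EH19} this holds exactly when the set can be defined by real symmetric coefficients.

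\subsubsection{Extreme points}
Operations on tuples are performed coordinatewise. A {\bf matrix convex combination} is a finite sum $\sum V_i^*Y^iV_i$ with $\sum V_i^*V_i=I$. A {\bf compression} of $Y$ is a tuple $V^*YV$ with $V$ an isometry. Call $X\in\cD_A$ an {\bf Arveson extreme point} if $\left(\begin{smallmatrix}X&\beta\\ \beta^*&\gamma\end{smallmatrix}\right)\in\cD_A$ forces $\beta=0$. The {\bf absolute extreme points} are exactly the irreducible Arveson extreme points \cite[Theorem 1.1(3)]{EHKM18}, and the reader may take this as the definition.

The {\bf dilation subspace} at $X\in\cD_A(n)$ is
\[
\fK_{A,X}=\{\beta\in(\C^n)^g \mid \ker L_A(X)\subseteq\ker\Lambda_A(\beta^*)\}.
\]
By \cite[Lemma 2.1]{EH19}, it consists of those $\beta$ for which $\left(\begin{smallmatrix}X&c\beta\\ c\beta^*&0\end{smallmatrix}\right)\in\cD_A$ for some $c>0$, and it is zero exactly when $X$ is Arveson extreme. In particular it depends only on $X$ and the set $\cD_A$.

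A direct sum is Arveson extreme if and only if each summand is. Splitting into irreducible summands therefore shows that the following are equivalent:
\begin{itemize}
\item $X$ is a compression of an Arveson extreme point of size at most $N$;
\item $X$ is a matrix convex combination of absolute extreme points whose sizes sum to at most $N$.
\end{itemize}
Write $c_A(X)$ for the least such $N$, and $c_A(X)=\infty$ if there is none.

\subsection{A smaller bound under conjugation}

Our first main result has the same hypotheses as \cite[Theorem 1.3]{EH19}. In the notation below, that theorem gives $c_A(X)\le 2(n+\ell)$.

\begin{thm}\label{thm:conj}
Let $\cD_A$ be compact and closed under conjugation. Let $X\in\cD_A(n)$ and $\ell=\dim\fK_{A,X}$.
\begin{enumerate}
\item $X$ is a compression of a real symmetric Arveson extreme point of size at most
\[
n+\ell+\min\Big\{n+\ell,\ \Big\lfloor\frac{(g+1)(n-1)}2\Big\rfloor\Big\}.
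\]
In particular $c_A(X)\le (g+1)(3n-1)/2$.
\item $X$ is a matrix convex combination of absolute extreme points each of which has size at most $n(g+1)-g/2$.
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:conj}.

\subsection{The bound $n(g+1)$ without conjugation}

Let $B$ be a $g$-tuple of $d\times d$ matrices. Set $B_0=I$ and $B(x)=\sum_{j=0}^gx_jB_j$ for $x\in\C^{g+1}$. Let $\cE(B)$ be the algebraic cone of those $x$ with $\det B(x)=0$ for which at least one of the following holds:
\begin{itemize}
\item the gradient of $\det B$ vanishes at $x$;
\item some nonzero $v\in\ker B(x)$ has $\dim\operatorname{span}\{B_0v,\dots,B_gv\}<g$.
\end{itemize}
Say $B$ is {\bf regular} if $g\ge2$, $d\ge3$ and $\dim\cE(B)\le g-2$.

In our second main result the summand $C$ is an arbitrary self-adjoint tuple, and it may be absent.

\begin{thm}\label{thm:opt}
Let $\cD_A$ be compact, not necessarily closed under conjugation. Assume one of the following.
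\begin{enumerate}
\item\label{it:vertex} $A=B\oplus C$ with $B$ diagonal, the equation $L_B(u)=0$ has exactly one solution $u\in\R^g$, and $L_C(u)\succ0$.
\item\label{it:reg} $A=B\oplus C$ with $B$ regular, and for some $u\in\cD_A(1)$ the matrix $L_B(u)$ is singular while $L_C(u)\succ0$.
\item\label{it:two} $g=2$ and $\cD_A(1)$ is not a filled ellipse.
\end{enumerate}
Then every $X\in\cD_A(n)$ satisfies
\[
c_A(X)\le n+\dim\fK_{A,X}\le n(g+1).
\]
Hence $\cD_A$ is the matrix convex hull of its absolute extreme points.
\end{thm}
\begin{proof}
Combine Proposition \ref{prop:dilate} with Propositions \ref{prop:vertex}, \ref{prop:reg} and \ref{prop:two}.
\end{proof}

We call the point $u$ in item \eqref{it:vertex} a {\bf polyhedral vertex}. If $A$ is diagonal, every vertex of the polytope $\cD_A(1)$ is one: let $B$ collect the inequalities which are tight there. Item \eqref{it:reg} covers almost every pencil of size greater than $g$.

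\begin{thm}\label{thm:generic}
Let $d>g\ge2$. Outside a proper real algebraic subset, every $g$-tuple $A$ of $d\times d$ self-adjoint matrices is regular. The same is true among real symmetric tuples. For such $A$, if $\cD_A$ is compact then $c_A(X)\le n(g+1)$ for all $n$ and all $X\in\cD_A(n)$.
\end{thm}
\begin{proof}
Genericity is Lemma \ref{lem:generic}. For the last assertion apply Theorem \ref{thm:opt}\eqref{it:reg} with $B=A$ and $u$ any boundary point of $\cD_A(1)$.
\end{proof}

\subsection{Reader's guide}

Section \ref{sec:dil} recasts the $1$-dilation method of \cite{EH19} in homogeneous coordinates and isolates the condition under which a step succeeds over $\C$. Section \ref{sec:conj} proves Theorem \ref{thm:conj}. Where \cite{EH19} passes from $X$ to $X\oplus\overline X$, we couple $X$ to $\overline X$ by an extremal off-diagonal block. Section \ref{sec:complex} verifies the condition of Section \ref{sec:dil} in the three cases of Theorem \ref{thm:opt}. Section \ref{sec:remarks} discusses sharpness and what is left open.

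\section{Homogeneous $1$-dilations}\label{sec:dil}

From now on $\cD_A$ is compact. The strategy of this section is due to Evert and Helton. The use of an extreme point for the new diagonal entry appears in \cite{EFHY20}, and homogenization is used in \cite{K19,EEHK22}. We give proofs because we need a version over $\C$.

\subsection{The homogeneous dilation subspace}

Put $A_0=I$ and $A(P)=\sum_{j=0}^gP_j\otimes A_j$ for a $(g+1)$-tuple $P$ of matrices of a common size. Let $\cH(n)$ be the cone of self-adjoint $n\times n$ tuples $P$ with $A(P)\succeq0$. For $P\in\cH(n)$ define
\[
\cV(P)=\{w\in(\C^n)^{g+1}\mid \ran A(w)\subseteq\ran A(P)\}.
\]
This space contains $P\xi$ for each $\xi\in\C^n$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The matrices $A_0,\dots,A_g$ are linearly independent.
\item Each nonzero $P\in\cH(n)$ equals $G^*(I,X)G$ for some $X\in\cD_A(k)$ and some surjective $k\times n$ matrix $G$. Both can be taken real if $P$ is real. Moreover $\dim\cV(P)=k+\dim\fK_{A,X}$.
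\item If $P\in\cH(n)$ and $W$ is a self-adjoint tuple whose columns all lie in $\cV(P)$, then $P\pm\varepsilon W\in\cH(n)$ for small $\varepsilon>0$.
\end{enumerate}
\end{lem}
\begin{proof}
A nonzero $x\in\cH(1)$ has $x_0>0$, since otherwise $\cD_A(1)$ would contain the ray through $(x_1,\dots,x_g)$. This gives (1).

Apply the same observation to $\xi^*P\xi$. It shows that $P_0\succeq0$, and that $P_0\xi=0$ implies $\xi^*P\xi=0$. In that case $A(P)$ annihilates $\xi\otimes\C^d$, so $P\xi=0$. Factoring $P_0=G^*G$ with $G$ surjective now gives $P=G^*(I,X)G$. Using (1) and the injectivity of $G^*$ we get $\cV(P)=G^*\cV(I,X)$. Each $w\in\cV(I,X)$ is uniquely the sum of $(I,X)w_0$ and an element $(0,\beta)$ with $\beta\in\fK_{A,X}$. This proves (2).

In (3), $A(W)$ is self-adjoint with range inside that of $A(P)\succeq0$.
\end{proof}

\subsection{Rigid points}

For a self-adjoint $d\times d$ matrix $Q$ set
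\[
F(Q)=\{s\in\R^{g+1}\mid A(s)\succeq Q\}.
\]
This closed convex set is nonempty and contains no line, so it has extreme points. For $s\in F(Q)$ put
\[
N(s)=\ker(A(s)-Q),\qquad T(s)=\{\sigma\in\C^{g+1}\mid A(\sigma)N(s)=0\}.
\]
Say $s$ is {\bf rigid} if $T(s)=0$. If $\tau\in T(s)$ is real, then $s\pm\varepsilon\tau\in F(Q)$ for small $\varepsilon$. Thus at an extreme point $T(s)$ contains no nonzero real vector (compare \cite{RG95}). It may still contain complex vectors, and this is what obstructs the method of \cite{EH19} over $\C$.

\begin{lem}\label{lem:line}
If $T(s)\subseteq\C\tau$ for some $s\in F(Q)$ and some real $\tau\ne0$, then $F(Q)$ has a rigid point.
\end{lem}
\begin{proof}
We may assume $T(s)=\C\tau$. Let $s'$ be an endpoint of $F(Q)\cap(s+\R\tau)$. Then $N(s')\supseteq N(s)$, so $T(s')\subseteq\C\tau$. Since $s'$ is an endpoint, $\tau\notin T(s')$.
\end{proof}

\begin{lem}\label{lem:step}
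Let $P\in\cH(n)$ with $P_0\succ0$, and let $w\in\cV(P)$ not be of the form $P\xi$. Put $Q=A(w)^*A(P)^\dagger A(w)$, where $\dagger$ is the pseudoinverse. If $s$ is a rigid point of $F(Q)$, then
\[
P'=\begin{pmatrix}P&w\\ w^*&s\end{pmatrix}
\]
lies in $\cH(n+1)$, has $P'_0\succ0$, and satisfies $\dim\cV(P')\le\dim\cV(P)$.
\end{lem}
\begin{proof}
Taking a Schur complement shows $A(P')\succeq0$ and
\[
\ker A(P')=\big\{(y-A(P)^\dagger A(w)v,\ v)\mid y\in\ker A(P),\ v\in N(s)\big\}.
\]
If $P_0'$ were singular, then as in Lemma \ref{lem:basic} we would have $P'(\xi,c)=0$ for some $(\xi,c)\neq 0$. Here $c\ne0$ because $P_0\succ0$, so $w=-P\xi/c$, a contradiction.

A column $(w',\sigma)$ lies in $\cV(P')$ exactly when $A(w',\sigma)^*$ annihilates $\ker A(P')$. Taking $v=0$ shows $w'\in\cV(P)$. If $w'=0$, then $A(\overline\sigma)N(s)=0$, so $\sigma=0$. Thus $(w',\sigma)\mapsto w'$ embeds $\cV(P')$ in $\cV(P)$.
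\end{proof}

\begin{prop}\label{prop:dilate}
Suppose $F(Q)$ has a rigid point for every self-adjoint $Q$ in the algebra generated by $A_0,\dots,A_g$. Then $c_A(X)\le n+\dim\fK_{A,X}$ for all $X\in\cD_A(n)$.
\end{prop}
\begin{proof}
Start with $P=(I,X)$ and apply Lemma \ref{lem:step} as long as possible. Each $Q$ which occurs lies in the stated algebra, because $A(P)^\dagger$ is a polynomial in $A(P)$. Each step raises the size of $P$ and does not raise $\dim\cV(P)$, while the size never exceeds $\dim\cV(P)$. So the process stops at a tuple $P$ of some size
\[
k=\dim\cV(P)\le \dim\cV(I,X)=n+\dim\fK_{A,X}.
\]
Write $P=G^*(I,Y)G$ with $G$ invertible. Lemma \ref{lem:basic} gives $\fK_{A,Y}=0$, so $Y$ is Arveson extreme. The first $n$ columns of $G$ form an isometry which compresses $Y$ to $X$.
\end{proof}

\subsection{Real tuples}

The next statement is the real theorem of Evert and Helton in homogeneous form.

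\begin{prop}\label{prop:real}
If $A$ and $0\neq R\in\cH(k)$ are real, then $R=G^*(I,Y)G$ for some matrix $G$ and some real Arveson extreme point $Y$ of size at most $\dim\cV(R)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:basic} we may assume $R=(I,X)$. Run the preceding proof. While $P$ is real, $\cV(P)$ is spanned by real columns, so $w$ can be chosen real. Then $Q$ is real, and every $T(s)$ is spanned by real vectors. Hence every extreme point of $F(Q)$ is rigid, and the resulting $P'$ is real.
\end{proof}

\section{Free spectrahedra closed under conjugation}\label{sec:conj}

In this section $A$ is real, which is no loss of generality. Fix $X\in\cD_A(n)$ and set $P=(I,X)$. For a $(g+1)$-tuple $S$ of complex \emph{symmetric} $n\times n$ matrices, define the self-adjoint tuple
\[
Z_S=\begin{pmatrix}P&S\\ \overline S&\overline P\end{pmatrix}.
\]
Put
\[
\Sigma=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad U=\frac1{\sqrt2}\begin{pmatrix}I&iI\\ I&-iI\end{pmatrix}.
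\]
Then $\overline{Z_S}=\Sigma Z_S\Sigma$ and $\overline U=\Sigma U$. It follows that $U^*Z_SU$ is real for every $S$. The argument of \cite{EH19} corresponds to $S=0$.

Let $\mathcal B$ be the set of those $S$ with $Z_S\in\cH(2n)$. It is closed and convex and it contains $0$. It is bounded, since $\|A(S)\|\le\|A(P)\|$ on $\mathcal B$. So it has an extreme point. The next lemma is a dimension count in the spirit of the rank bounds of Barvinok \cite{B95} and Pataki \cite{Pat98}.

\begin{lem}\label{lem:glue}
If $S$ is an extreme point of $\mathcal B$, then
\[
\dim\cV(Z_S)\le\dim\cV(P)+\min\Big\{\dim\cV(P),\ \frac{(g+1)(n-1)}2\Big\}.
\]
\end{lem}
\begin{proof}
Write $Z=Z_S$. Since $\ker A(P)\oplus0\subseteq\ker A(Z)$, taking the upper half of a column maps $\cV(Z)$ into $\cV(P)$. The kernel of this map is isomorphic to
\[
K=\{z\in(\C^n)^{g+1}\mid (0,z)\in\cV(Z)\}.
\]
Likewise, taking lower halves shows $K\subseteq\cV(\overline P)=\overline{\cV(P)}$. It remains to prove $\dim K\le(g+1)(n-1)/2$.

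The $(g+1)$-tuples of $n\times n$ matrices with all columns in $K$ form a complex vector space of dimension $n\dim K$. Symmetry imposes $(g+1)n(n-1)/2$ linear equations on it. So if the inequality fails, there is a nonzero symmetric tuple $D$ with all columns in $K$. Consider the self-adjoint tuple
\[
W=\begin{pmatrix}0&\overline D\\ D&0\end{pmatrix}.
\]
Its first $n$ columns lie in $\cV(Z)$ by construction. Because $A$ is real and $\overline Z=\Sigma Z\Sigma$, the space $\cV(Z)$ is invariant under $w\mapsto\Sigma\overline w$. This map sends the first $n$ columns of $W$ to the last $n$. Lemma \ref{lem:basic}(3) now gives $Z\pm\varepsilon W\in\cH(2n)$. That is, $S\pm\varepsilon\overline D\in\mathcal B$, which contradicts extremality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Let $S$ be an extreme point of $\mathcal B$ and put $R=U^*Z_SU$. Then $P=J^*RJ$, where $J$ consists of the first $n$ columns of $U^*$. Proposition \ref{prop:real} gives $R=G^*(I,Y)G$, with $Y$ a real Arveson extreme point of size at most $\dim\cV(Z_S)$. Thus
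\[
(I,X)=(GJ)^*(I,Y)(GJ).
\]
The zeroth coordinate says that $GJ$ is an isometry, so $X$ is a compression of $Y$. Item (1) follows from Lemma \ref{lem:glue} and $\dim\cV(P)=n+\ell\le n(g+1)$.

For item (2), the real tuples in $\cH(2n)$ form a closed pointed cone. So $R$ is a finite sum of tuples $R^i$ spanning extreme rays of that cone. By Lemma \ref{lem:basic}(3), a real symmetric tuple with all columns in $\cV(R^i)$ is a multiple of $R^i$. Counting equations as above (see \cite{EEHK22} for related counts) gives
\[
2n\dim\cV(R^i)-(g+1)n(2n-1)\le1.
\]
Hence $\dim\cV(R^i)\le n(g+1)-g/2$. Write $R^i=G_i^*(I,Y^i)G_i$ as in Proposition \ref{prop:real}. Then $X=\sum(G_iJ)^*Y^i(G_iJ)$ is a matrix convex combination. Splitting each $Y^i$ into irreducible summands finishes the proof.
\end{proof}

\section{General complex free spectrahedra}\label{sec:complex}

Here $A$ is complex and $Q$ is a self-adjoint element of the algebra generated by $A_0,\dots,A_g$. We produce a rigid point of $F=F(Q)$ under each hypothesis of Theorem \ref{thm:opt}. When $A=B\oplus C$, we have a corresponding decomposition $Q=Q_B\oplus Q_C$.

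\subsection{Polyhedral vertices}

\begin{prop}\label{prop:vertex}
Under hypothesis \eqref{it:vertex}, $F$ has a rigid point.
\end{prop}
\begin{proof}
Let $\hat u=(1,u)$. The kernel of $x\mapsto B(x)$ is $\C\hat u$, and $Q_B$ is diagonal. So $\{x\in\R^{g+1}\mid B(x)\succeq Q_B\}$ is a nonempty polyhedron with lineality space $\R\hat u$. It has a minimal face $x+\R\hat u$. The linear forms of the inequalities which are tight on this face have common kernel $\C\hat u$. Since $C(\hat u)\succ0$, the point $s=x+\lambda\hat u$ lies in $F$ for large $\lambda$, and $T(s)\subseteq\C\hat u$. Apply Lemma \ref{lem:line}.
\end{proof}

\subsection{Regular pencils}

Let $B$ be regular of size $d$, and let $\mathcal Y=\{x\in\C^{g+1}\mid\det B(x)=0\}$. The polynomial $\det B$ is irreducible, because the gradient of a product of two nonconstant forms vanishes on their common zeros, a set of dimension at least $g-1$. The singular locus of the hypersurface $\mathcal Y$ has codimension at least two in $\mathcal Y$. So $\mathcal Y$ is normal by Serre's criterion \cite{Eis95}.

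For $\sigma\in\mathcal Y\setminus\cE(B)$, the kernel of $B(\sigma)$ is a line, spanned by a column $v(\sigma)$ of the adjugate $\adj B(\sigma)$. The map $y\mapsto B(y)v(\sigma)$ has rank $g$ and kernel $\C\sigma$.

\begin{lem}\label{lem:const}
Let $M$ be a $d\times d$ matrix. Suppose that for each $\sigma\in\mathcal Y\setminus\cE(B)$ there is a $y(\sigma)\in\C^{g+1}$ with $Mv(\sigma)=B(y(\sigma))v(\sigma)$. Then $M=B(y)$ for a single $y\in\C^{g+1}$.
\end{lem}
\begin{proof}
The vector $y(\sigma)$ is unique modulo $\sigma$, and it solves a linear system of constant rank. Hence
\[
\omega(\sigma)=y(\sigma)\wedge\sigma\in\textstyle\bigwedge^2\C^{g+1}
\]
is well defined and holomorphic on $\mathcal Y\setminus\cE(B)$. It is homogeneous of degree one. A holomorphic function on a normal variety extends across an analytic subset of codimension at least two \cite[Chapter 7]{GR84}, so $\omega$ extends to $\mathcal Y$. Near $0$ it is the restriction of a power series on $\C^{g+1}$, and by homogeneity it agrees with the linear term of that series. So we may regard $\omega$ as a linear map on $\C^{g+1}$.

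The quadratic map $\omega(\sigma)\wedge\sigma$ vanishes on $\mathcal Y$. Since $\det B$ is irreducible of degree $d\ge3$, this map vanishes identically. Exactness of the Koszul complex of the coordinate functions \cite[Chapter 17]{Eis95} yields a constant $y$ with $\omega(\sigma)=y\wedge\sigma$. Thus $y(\sigma)\equiv y$ modulo $\sigma$, and
\[
(M-B(y))\adj B(\sigma)=0\qquad\text{on }\mathcal Y.
\]
The entries on the left have degree $d-1$ in $\sigma$, so they too vanish identically. Evaluate at $\sigma=(1,0,\dots,0)$.
\end{proof}

\begin{prop}\label{prop:reg}
Under hypothesis \eqref{it:reg}, $F$ has a rigid point.
\end{prop}
\begin{proof}
The form $p(x,t)=\det(B(x)-tQ_B)$ is irreducible, because $p(x,0)$ is irreducible of the same degree. Let $\mathcal X=\{x\in\C^{g+1}\mid p(x,1)=0\}$.

For $y\in\R^g$ let $h(y)$ be the largest eigenvalue of $Q_B-\Lambda_B(y)$. As $\lambda\to\infty$ we have $h(\lambda u)/\lambda\to1$. Since $L_C(u)\succ0$, there is a nonempty open set $O\subseteq\R^g$ on which $C(h(y),y)\succ Q_C$. Hence
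\[
\Gamma=\{(h(y),y)\mid y\in O\}\subseteq F\cap\mathcal X.
\]
The projection of $\Gamma$ is Zariski dense in $\C^g$, so $\Gamma$ is Zariski dense in $\mathcal X$.

Assume no point of $\Gamma$ is rigid. If $x\in\Gamma$ and $v\in\ker(B(x)-Q_B)$, then $B_0v,\dots,B_gv$ are linearly dependent and $Q_Bv$ lies in their span. Therefore
\begin{equation}\label{eq:rank}
\operatorname{rank}\begin{pmatrix}B_0v&\cdots&B_gv&Q_Bv\end{pmatrix}\le g.
\end{equation}
Take for $v$ a fixed column of $\adj(B(x)-tQ_B)$. The minors expressing \eqref{eq:rank} are then forms in $(x,t)$ which vanish on $\Gamma\times\{1\}$. So they are divisible by $p$. Setting $t=0$ shows that \eqref{eq:rank} holds for $v=v(\sigma)$ whenever $\sigma\in\mathcal Y\setminus\cE(B)$.

For these $v$ the first $g+1$ columns in \eqref{eq:rank} already have rank $g$. So Lemma \ref{lem:const} applies and gives $Q_B=B(y)$. As $Q_B$ is self-adjoint, we may take $y$ real. Now $\Gamma-y$ is Zariski dense in $\mathcal Y$, so there is an $x\in\Gamma$ with $\sigma=x-y\notin\cE(B)$. Then $T(x)\subseteq\C\sigma$ with $\sigma$ real, and Lemma \ref{lem:line} applies.
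\end{proof}

\begin{lem}\label{lem:generic}
If $d>g\ge2$, then the regular tuples contain a nonempty Zariski open subset of the space of $g$-tuples of complex $d\times d$ matrices. The same holds for complex symmetric matrices.
\end{lem}
\begin{proof}
Fix $x\ne0$. We claim that the condition $x\in\cE(B)$ has codimension at least three in $B$. If $x_1=\dots=x_g=0$ it never holds. Otherwise assume $x_1\ne0$, and use $B(x),B_2,\dots,B_g$ as coordinates.

Matrices of corank at least two have codimension four, or three in the symmetric case. Those of corank one form an irreducible variety of codimension one. Suppose $B(x)$ has corank one, with kernel spanned by $v$ and left kernel spanned by $z^T$. In both the general and the symmetric case, $B_2v,\dots,B_gv$ are arbitrary vectors.
\begin{itemize}
\item If the gradient vanishes, then $z^Tv=0$, which is a proper condition on $B(x)$, and $z^TB_jv=0$ for $2\le j\le g$. This adds $g\ge2$ to the codimension.
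\item If $B_0v,\dots,B_gv$ span fewer than $g$ dimensions, then $B_2v,\dots,B_gv$ are dependent in $\C^d/\C v$. This adds $d-g+1\ge2$ to the codimension.
\end{itemize}
The claim follows. The pairs $(x,B)$ with $0\ne x\in\cE(B)$ therefore have codimension at least three. So $\dim\cE(B)\le(g+1)-3$ for $B$ in a nonempty Zariski open set.
\end{proof}

Self-adjoint tuples are Zariski dense among complex tuples, and real symmetric tuples are Zariski dense among complex symmetric ones. This gives the genericity asserted in Theorem \ref{thm:generic}.

\subsection{Two variables}

\begin{prop}\label{prop:two}
If $g=2$ and $F$ has no rigid point, then $\cD_A(1)$ is a filled ellipse.
\end{prop}
\begin{proof}
Let $e=(1,0,0)$. The recession cone of $F$ is $\cH(1)$. Let $\Omega$ be the set of real linear functionals $\varphi$ which are positive on $\cH(1)\setminus\{0\}$ and satisfy $\varphi(e)=1$. It is a nonempty open convex subset of an affine plane. Each $\varphi\in\Omega$ attains its minimum over $F$ at an extreme point.

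\smallskip\noindent{\it Step 1: $F$ has a unique supporting plane at each extreme point $s$.}
The space $T(s)\subseteq\C^3$ is nonzero and contains no nonzero real vector. So $T(s)=\C\sigma$ with $\sigma,\overline\sigma$ independent. For each unit vector $v\in N(s)$, the real functional $x\mapsto v^*A(x)v$ vanishes at $\sigma$ and $\overline\sigma$ and equals $1$ at $e$. Thus it is a functional $\varphi_s$ independent of $v$. If $\varphi_s(x)>0$, then $A(x)$ is positive definite on $N(s)$, so $s+\varepsilon x\in F$ for small $\varepsilon>0$. Hence the only functionals minimized over $F$ at $s$ are the nonnegative multiples of $\varphi_s$.

\smallskip\noindent{\it Step 2: the minimizers lie on quadrics.}
For $\varphi\in\Omega$ choose semialgebraically an extreme minimizer $s(\varphi)$, a generator $\sigma(\varphi)$ of $T(s(\varphi))$, and a unit vector $v(\varphi)\in N(s(\varphi))$. These choices are continuous on a dense open set $\Omega_0\subseteq\Omega$, see \cite{BCR98}. By Step 1, the map $\varphi\mapsto s(\varphi)$ is injective, and $\ker\varphi$ is spanned by the real and imaginary parts of $\sigma(\varphi)$.

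Let $\ell_\varphi$ be the closure of $s(\varphi)+\C\sigma(\varphi)$ in $\mathbb P^3(\C)$. This line is not real, and its only real point is $s(\varphi)$.

No plane contains three of the lines $\ell_\varphi$. Indeed, a real plane containing $\ell_\varphi$ is parallel to $\ker\varphi$, and so determines $\varphi$. The real points of a nonreal plane lie on a line, and a line contains at most two extreme points of $F$.

Each point of $\Omega_0$ has a semialgebraic neighborhood $O$ on which $v(\psi)^*v(\varphi)\ne0$ for all $\varphi,\psi\in O$. The functional $x\mapsto v(\psi)^*A(x)v(\varphi)$ is then nonzero, and it vanishes at
\[
\sigma(\varphi),\qquad\overline{\sigma(\psi)},\qquad s(\varphi)-s(\psi).
\]
These three vectors are therefore dependent. So $\ell_\varphi$ meets $\overline{\ell_\psi}$ for all $\varphi,\psi\in O$.

We claim that the lines $\ell_\varphi$, $\varphi\in O$, are pairwise disjoint. Suppose two of them meet at a point $z$, which is necessarily nonreal. Each $\overline{\ell_\psi}$ passes through $z$ or lies in the plane they span. So all but at most two of the $\overline{\ell_\psi}$ pass through $z$. Choose two which do, and let $\Pi$ be the plane they span. All but at most two of the $\ell_\psi$ pass through $\overline z$. Being nonreal, these miss $z$. They meet both chosen lines, so they lie in $\Pi$. This is impossible, and the claim follows.

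Three pairwise disjoint lines lie on a smooth quadric, and this quadric contains every line meeting all three. It therefore contains each $\overline{\ell_\psi}$, and hence the set $s(O)\subseteq\R^3$. That set is semialgebraic of dimension two, so it is Zariski dense in the quadric. Consequently the quadric is real, and its equation $q$ divides $\det(A(x)-Q)$. Only finitely many quadrics $q_1,\dots,q_r$ can arise in this way.

\smallskip\noindent{\it Step 3: $F$ is bounded by a single quadric.}
Write $x=(x_0,y)$. Then $F=\{x_0\ge f(y)\}$, where $f(y)$ is the largest root in $x_0$ of $\det(A(x)-Q)$. This determinant is monic and real-rooted in $x_0$, of degree equal to its total degree. So after scaling
\[
q_i=(x_0-a_i(y))^2-b_i(y),
\]
with $a_i$ affine and $b_i\ge0$ of degree at most two. Since the quadric is smooth, the homogenization of $b_i$ is positive definite. Thus $f_i=a_i+\sqrt{b_i}$ is smooth and strictly convex, and $f\ge f_i$.

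For $\varphi\in\Omega_0$, the boundary point $s(\varphi)$ of $F$ lies on some $q_i=0$, hence on the graph of $f_i$. The tangent plane to that graph supports $F$ at $s(\varphi)$. By Step 1 it is a level set of $\varphi$. So $\varphi$ has the same minimum over $F$ as over $\{x_0\ge\max_if_i(y)\}$. The supporting half-spaces given by the dense set $\Omega_0$ cut out $F$. We conclude that $f=\max_if_i$. In particular $f$ is strictly convex, so every boundary point of $F$ is extreme, and $f$ is differentiable by Step 1.

Discard indices until no $f_i$ can be omitted from the maximum. Suppose at least two remain. The closed sets $\{f=f_i\}$ are infinite and cover $\R^2$. The complement of a finite set in $\R^2$ is connected, so two of these sets, with indices $i\neq j$, share infinitely many points. At the corresponding points of the graph the two quadrics are tangent. That is,
\[
M_i\hat x=\lambda M_j\hat x\qquad\text{for some }\lambda>0,
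\]
where $M_i,M_j$ are their invertible symmetric $4\times4$ matrices and $\hat x=(x,1)$. Only finitely many $\lambda$ are possible, so one value occurs at three of these points. By strict convexity the three points are not collinear. Hence $M_i-\lambda M_j$ has rank at most one.

After interchanging $i$ and $j$ and inverting $\lambda$ if necessary, we get $q_i\ge\lambda q_j$ on $\R^3$. Then $\{q_i<0\}\subseteq\{q_j<0\}$, so $f_i\le f_j$. This contradicts the choice of indices.

Thus $f=f_i$ for a single $i$. The recession cone $\cH(1)$ of $F$ is then a linear image of a circular cone. Its bounded section $\cD_A(1)$ is a filled ellipse.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{Sharpness}

The free simplex shows that $n(g+1)$ cannot be lowered in Theorem \ref{thm:opt}. Define $\cD_A$ by requiring the matrices
\[
E_0(X)=I-\sum_{j=1}^gX_j,\qquad E_j(X)=I+X_j\quad(1\le j\le g)
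\]
to be positive semidefinite. The dilation subspace at $Y$ is isomorphic to the space of $(z_0,\dots,z_g)$ with $z_j\in\ran E_j(Y)$ and $\sum z_j=0$. So if $Y$ is Arveson extreme, these $g+1$ ranges are independent. If $Y$ compresses to the zero tuple of size $n$, each range has dimension at least $n$. Hence $Y$ has size at least $n(g+1)$.

\subsection{The role of conjugation}

Passer's examples show that Theorem \ref{thm:opt} needs some hypothesis when $g\ge3$. The failure of spanning is nevertheless easy to destroy. Given any compact $\cD_A$ and any interior point $u\ne0$ of $\cD_A(1)$, choose independent linear forms $a_1,\dots,a_g$ with $a_i(u)=1$. Adding the inequalities $a_i(X)\preceq I$ makes $u$ a polyhedral vertex. So the resulting set is spanned by its absolute extreme points, with the bound $n(g+1)$.

\subsection{What remains open}\label{sec:open}

Consider the maximum of $c_A(X)$ over all compact $\cD_A$ in $g$ variables closed under conjugation and all $X\in\cD_A(n)$. We have shown that it lies between
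\[
n(g+1)\qquad\text{and}\qquad\Big\lfloor\frac{(g+1)(3n-1)}2\Big\rfloor.
\]
We expect the lower value to be correct, but we have not proved it. A counterexample would have to avoid all three cases of Theorem \ref{thm:opt}.

Rigid points alone cannot close the gap, since they need not exist. For
\[
A(x)=\begin{pmatrix}x_0&x_1+ix_2\\ x_1-ix_2&x_0\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\0&0\end{pmatrix},
\]
each $N(s)$ has dimension at most one, so $T(s)\ne0$. In this example $\cD_A$ is the set of contractions $X_1+iX_2$, and the classical unitary dilation gives $c_A(X)\le2n$. We do not know whether every free spectrahedron in two variables whose first level is an ellipse is spanned by its absolute extreme points. By Theorem \ref{thm:opt}, this is the only compact case in two variables where the conjugation hypothesis could be needed.

\begin{thebibliography}{EHKM18}

\bibitem[B95]{B95} A.I. Barvinok: {\it Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom. {\bf 13} (1995) 189--202.

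\bibitem[BCR98]{BCR98} J. Bochnak, M. Coste, M.-F. Roy: {\it Real algebraic geometry}, Springer, 1998.

\bibitem[Eis95]{Eis95} D. Eisenbud: {\it Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[EEHK22]{EEHK22} A. Epperly, E. Evert, J.W. Helton, I. Klep: {\it Matrix extreme points and free extreme points of free spectrahedra}, arXiv:2212.00748.

\bibitem[E23]{E23} E. Evert: {\it Free extreme points span generalized free spectrahedra given by compact coefficients}, arXiv:2302.07382.

\bibitem[EFHY20]{EFHY20} E. Evert, Y. Fu, J.W. Helton, J. Yin: {\it Empirical properties of optima in free semidefinite programs}, arXiv:2006.02248.

\bibitem[EH19]{EH19} E. Evert, J.W. Helton: {\it Arveson extreme points span free spectrahedra}, Math. Ann. {\bf 375} (2019) 629--653; arXiv:1806.09053.

\bibitem[EHKM18]{EHKM18} E. Evert, J.W. Helton, I. Klep, S. McCullough: {\it Extreme points of matrix convex sets, free spectrahedra, and dilation theory}, J. Geom. Anal. {\bf 28} (2018); arXiv:1612.00025.

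\bibitem[EP\v S24]{EPS24} E. Evert, B. Passer, T. \v Strekelj: {\it Extreme points of matrix convex sets and their spanning properties}, arXiv:2405.07924.

\bibitem[GR84]{GR84} H. Grauert, R. Remmert: {\it Coherent analytic sheaves}, Springer, 1984.

\bibitem[K19]{K19} T.-L. Kriel: {\it An introduction to matrix convex sets and free spectrahedra}, Complex Anal. Oper. Theory {\bf 13} (2019).

\bibitem[P22]{P22} B. Passer: {\it Complex free spectrahedra, absolute extreme points, and dilations}, Doc. Math. {\bf 27} (2022) 1275--1297.

\bibitem[Pat98]{Pat98} G. Pataki: {\it On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. {\bf 23} (1998) 339--358.

\bibitem[RG95]{RG95} M. Ramana, A.J. Goldman: {\it Some geometric results in semidefinite programming}, J. Global Optim. {\bf 7} (1995) 33--50.

\end{thebibliography}
\end{document}
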